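\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title{Global strong solutions for the PEC viscoelastic model\\ by a single contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Chupin's theorem: viscoelastic models of Larson's PEC type have a unique, stable, global strong solution for large periodic data, in two dimensions, and also in three if the convective term is removed. We cut off the convective term and regard it as one more bounded stress. One application of Banach's fixed point theorem then solves the system on an arbitrary time interval, and a linear Gronwall inequality shows that in two dimensions a high enough cut-off is never reached. The proof needs no conformation tensor, no local existence or continuation argument, and no theorem on the Navier--Stokes equations. Its analytic inputs are Sobolev inequalities and classical estimates for the linear heat equation.
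\end{abstract}

\section{Introduction}

Consider an incompressible polymeric liquid filling the torus $\T^d$, $d\in\{2,3\}$. In dimensionless variables, its velocity $v$ and pressure $p$ obey
\begin{equation}\label{momentum}
\partial_t v+v\cdot\nabla v-\Delta v+\nabla p=\dv\sigma,\qquad \dv v=0 .
\end{equation}
The extra-stress $\sigma$ is carried and stretched by the flow. The constitutive laws studied here are\footnote{The notations are collected in the Appendix.}
\begin{equation}\label{law}
\partial_t\sigma+v\cdot\nabla\sigma-\sigma\,\nabla v-(\nabla v)^\dagger\sigma
+a(\tr\sigma)\,\sigma+\eps\,(Dv:\sigma)\,\sigma=c(\tr\sigma)\,I .
\end{equation}
With $\eps=0$ and $a$, $c$ positive constants, this is the Oldroyd-B law. The term with $\eps>0$ comes from Larson's model of partially extending strand convection (PEC)~\cite{Larson84}.

\paragraph{Bounded stress and global regularity.}
A bound on the stress is known to prevent singularities in several two-dimensional models. Chemin and Masmoudi~\cite{CM01} proved a continuation criterion of this kind for Oldroyd fluids. Lei, Masmoudi and Zhou~\cite{LMZ10} improved it and simplified its proof, using Littlewood--Paley theory and commutator estimates. For suspensions described by a Fokker--Planck equation, where the stress is bounded a priori, global regularity is due to Constantin and Masmoudi~\cite{CoM08}. Constantin and Seregin~\cite{CS2} gave a quantitative proof, which combines a logarithmic bound on $\nabla v$, following~\cite{C07,CFTZ07}, with their H\"older regularity theorem for the Navier--Stokes equations with singular forcing~\cite{CS1}. In shear flows, Renardy~\cite{Renardy09} derived stress bounds, and then global existence, from positive definiteness.

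\paragraph{The PEC model.}
Our subject is the following result of Chupin~\cite{Chupin18}. The precise statement is Theorem~\ref{th:main}.

\begin{theorem}
Let $\eps>0$, $c\ge0$ and $\frac2\eps a(\frac2\eps)\ge d\,c(\frac2\eps)$. For $d=2$, system \eqref{momentum}--\eqref{law} is globally well posed for all regular data whose stress is symmetric positive definite with trace less than $2/\eps$. The same is true for $d=3$ once $v\cdot\nabla v$ is removed from~\eqref{momentum}.
\end{theorem}

The proof in~\cite{Chupin18}, the only earlier one that we know, rewrites \eqref{law} in terms of a conformation tensor and constructs a local solution by Schauder's theorem. It bounds the stress by means of Hulsen's positivity theorem~\cite{Hulsen90}, and then continues the solution by the method of~\cite{CS2}. This last step needs an $L^\infty$ bound on $v$. Through \cite[Section~5]{Chupin14}, that bound comes from the theorem of~\cite{CS1}, which is proved by a Campanato iteration with a local decomposition of the pressure.

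\paragraph{What makes a shorter proof possible?}
We take as unknown the \emph{total stress} $f=\sigma-v\otimes v$. Given $f$, the velocity solves a linear heat equation, and then $\sigma$ solves an ordinary differential equation along particle paths. This equation has a compact invariant set. If $v\otimes v$ is cut off at height $|v|=R$, the new total stress is therefore bounded, whatever $f$ was. The proof rests on two observations about this map.
\begin{enumerate}
\item For $\lambda$ large, it preserves the inequality $\|\nabla f(t)\|_{q}\le\lambda^{\exp(\lambda t)}$ on the whole of a given interval $[0,T]$. On the set so defined it is a contraction, by the same estimate that gives uniqueness.
\item For $d=2$, the quantity $Z(t)=1+\int_0^t\|f\|_6^6$ of the fixed point satisfies $\|v\|_\infty^8\lesssim Z$, and hence $Z'\lesssim(1+\|v\|_4^4)Z$. The energy inequality thus bounds $v$ independently of $R$.
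\end{enumerate}

\paragraph{What is borrowed.}
Lemma~\ref{lem:difference} is the usual $L^2$ estimate, as in~\cite{Chupin18}. Lemma~\ref{lem:ode} is a direct form of the stress bound of~\cite{Chupin18}, with a classical argument for positivity. The splitting of the Duhamel integral in Lemma~\ref{lem:log} is that of~\cite{C07,CS2}; we need it only for the linear equation. Cut-offs of $v\otimes v$ that respect the energy identity are standard in the construction of weak solutions, see Wolf~\cite{Wolf07}. Contracting in a weak norm on a set bounded in a strong one is a device of Kato~\cite{Kato75}, and the exponential weight is Bielecki's~\cite{Bielecki56}. Estimating $\|v\|_\infty$ from the energy and Duhamel's formula goes back to Leray~\cite{Leray34}, and the Gronwall coefficient $\|v\|_4^4$ is familiar in two dimensions, see for example~\cite{LMZ10}.

\paragraph{Outline.}
Section~\ref{sec:PEC} contains the statements and all the proofs. Section~\ref{sec:others} identifies the properties of the constitutive law that were used, and Section~\ref{sec:conclusion} compares the two proofs. The Appendix lists the notations and the three classical facts (F1)--(F3) that we quote.

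\section{The PEC model}\label{sec:PEC}

\subsection{Structure of the model}

Applying the Leray projector $\PP$, we write the problem as
\begin{equation}\label{system}
\left\{
\begin{aligned}
&\partial_t v-\Delta v=\PP\dv f,\qquad \dv v=0,\\
&\partial_t\sigma+v\cdot\nabla\sigma=H(\sigma,\nabla v),\\
&v|_{t=0}=v_0,\qquad\sigma|_{t=0}=\sigma_0,
\end{aligned}
\right.
\end{equation}
together with the closure relation
\begin{equation}\label{closure}
f=\sigma-N(v).
\end{equation}
Here $N(v)=v\otimes v$, or $N=0$ when the convective term is removed, and
\[
H(S,L)=SL+L^\dagger S-\tfrac\eps2\big((L+L^\dagger):S\big)S-a(\tr S)\,S+c(\tr S)\,I .
\]
The pressure is the function of zero mean such that $\nabla p=\dv f-\PP\dv f$. We introduce the set
\[
\U=\{S\in\R^{d\times d}\ \text{symmetric positive definite}:\ \eps\tr S<2\}.
\]
Its closure $\overline\U$ is compact, since $|S|\le\tr S\le2/\eps$ there. The following assumptions hold in the whole section.
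\begin{itemize}
\item[(A1)] $1<q,r<\infty$ and $\frac d{2q}+\frac1r<\frac12$. In particular $q>d$ and $r>2$.
\item[(A2)] $\eps>0$, $a,c\in\mathcal C^1([0,\infty))$, $c\ge0$ and $\frac2\eps a(\frac2\eps)\ge d\,c(\frac2\eps)$.
\item[(A3)] $v_0\in D^r_q$, and $\sigma_0\in W^{1,q}$ takes its values in $\overline\U$.
\end{itemize}
We extend $a$ and $c$ to $\mathcal C^1$ functions on $\R$; the choice plays no role. Since $H$ is $\mathcal C^1$ and affine in $L$, for $|S_1|,|S_2|\le m$ we have
\begin{equation}\label{lipschitz}
|H(S_1,L_1)-H(S_2,L_2)|\le C_m\big((1+|L_1|)\,|S_1-S_2|+|L_1-L_2|\big).
\end{equation}
As in~\cite{Chupin18}, a solution on $[0,T]$ is called \emph{strong} if
\begin{equation}\label{class}
\begin{aligned}
&v\in\V_T:=L^r(0,T;W^{2,q})\cap W^{1,r}(0,T;L^q),\\
&\sigma\in L^\infty(0,T;W^{1,q})\cap W^{1,r}(0,T;L^q).
\end{aligned}
\end{equation}
By (F1) and (F3), $v$, $\nabla v$ and $\sigma$ are then bounded.

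\subsection{Mathematical results}

Fix any $T>0$. The first result is the usual one.

\begin{proposition}[uniqueness and stability]\label{prop:unique}
Let $N:\R^d\to\R^{d\times d}$ be locally Lipschitz. Any two strong solutions of \eqref{system}--\eqref{closure} satisfy, for $t\in[0,T]$,
\begin{equation}\label{stability}
\|(v_1-v_2)(t)\|_2+\|(\sigma_1-\sigma_2)(t)\|_2
\le C\big(\|(v_1-v_2)(0)\|_2+\|(\sigma_1-\sigma_2)(0)\|_2\big),
\end{equation}
where $C$ depends on the solutions only through bounds for their norms in~\eqref{class}.
\end{proposition}

The second result does not distinguish between $d=2$ and $d=3$.

\begin{proposition}[global existence for bounded $N$]\label{prop:exist}
Let $N$ be bounded and Lipschitz. Then \eqref{system}--\eqref{closure} has a strong solution on $[0,T]$. Its stress takes values in $\overline\U$, and in $\U$ if $\sigma_0$ does. Its norms in \eqref{class} are bounded uniformly for data that satisfy {\rm(A3)} and are bounded in $D^r_q\times W^{1,q}$.
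\end{proposition}

The third result concerns the cut-off
\[
N_R(v)=\phi_R(|v|^2)\,v\otimes v,\qquad \phi_R(s)=\frac{R^2}{\max(s,R^2)},\qquad R>0 .
\]
This is the tensor square of the projection of $v$ onto the ball of radius $R$. So $N_R$ is bounded and Lipschitz, $|N_R(v)|\le|v|^2$, and $N_R(v)=v\otimes v$ for $|v|\le R$.

\begin{proposition}[velocity bound]\label{prop:bound}
Let $d=2$. There is a number $R_0$, depending only on $T$, $\eps$ and a bound for $\|v_0\|_\infty$, with the following property. For every $R>0$, any strong solution of \eqref{system}--\eqref{closure} with $N=N_R$ and $|\sigma|\le2/\eps$ satisfies $|v|\le R_0$ on $[0,T]\times\T^2$.
\end{proposition}

Together they give the main result.

\begin{theorem}[global well-posedness]\label{th:main}
Assume {\rm(A1)--(A3)}. Let $d=2$, or let $d=3$ and remove $v\cdot\nabla v$ from \eqref{momentum}. Then \eqref{momentum}--\eqref{law} has exactly one solution with data $(v_0,\sigma_0)$ that is strong on $[0,T]$ for every $T>0$. Its stress takes values in $\overline\U$, and in $\U$ if $\sigma_0$ does. Two such solutions satisfy \eqref{stability}, with a constant that, for each $T$, is uniform for data bounded in $D^r_q\times W^{1,q}$.
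\end{theorem}

\begin{remark}
This contains \cite[Theorem~2.1]{Chupin18}, with the same exponents and the same spaces. That theorem asks in addition that $c>0$ or $c\equiv0$, and that $\sigma_0$ take its values in $\U$.
\end{remark}

\subsection{Proofs}

\subsubsection{From the total stress to the velocity}

Set $K_t=\e^{t\Delta}\PP\dv$. For $0\le t_0\le t\le T$, the first line of \eqref{system} gives
\begin{equation}\label{duhamel}
v(t)=\e^{(t-t_0)\Delta}v(t_0)+\int_0^{t-t_0}K_\tau f(t-\tau)\dd\tau .
\end{equation}
One checks on each Fourier mode that $\e^{t\Delta}\PP=\e^{t\Delta}+\int_t^\infty\nabla\dv\e^{\tau\Delta}\dd\tau$. Inserting the heat kernel bound (F2) in this identity yields the classical estimate
\begin{equation}\label{kernel}
\|\nabla^kK_tg\|_\infty\lesssim t^{-\frac{k+1}2-\frac d{2\ell}}\,\|g\|_\ell,
\qquad t>0,\quad k\in\{0,1\},\quad 1\le\ell\le\infty .
\end{equation}

\subsubsection{Proof of uniqueness and stability}

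We state the $L^2$ estimate without the closure relation, so that it also serves for the contraction.

\begin{lemma}\label{lem:difference}
For $i=1,2$, let $(v_i,\sigma_i)$ be a strong solution of \eqref{system} with $f=f_i\in L^2(0,T;L^2)$. Then $E=\|v_1-v_2\|_2^2+\|\sigma_1-\sigma_2\|_2^2$ satisfies
\[
E'\le CE+\|f_1-f_2\|_2^2 ,
\]
where $C$ depends on the solutions only through bounds for $\|\nabla v_1\|_\infty$, $\|\sigma_1\|_{W^{1,q}}$ and $\|\sigma_2\|_\infty$ on $[0,T]$.
\end{lemma}

\begin{proof}
Let $w=v_1-v_2$ and $\rho=\sigma_1-\sigma_2$. Testing the equation for $w$ with $w$ gives
\[
\frac{\mathrm d}{\mathrm dt}\|w\|_2^2+\|\nabla w\|_2^2\le\|f_1-f_2\|_2^2 .
\]
The equation for $\rho$ is
\[
\partial_t\rho+v_2\cdot\nabla\rho=-w\cdot\nabla\sigma_1+H(\sigma_1,\nabla v_1)-H(\sigma_2,\nabla v_2).
\]
By \eqref{lipschitz} and the embedding $H^1\subset L^{2q/(q-2)}$, the right side has $L^2$ norm at most $C(\|w\|_{H^1}+\|\rho\|_2)$. Testing with $\rho$, and using $\dv v_2=0$ and Young's inequality, we get
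\[
\frac{\mathrm d}{\mathrm dt}\|\rho\|_2^2\le\|\nabla w\|_2^2+CE .
\]
It remains to add the two inequalities.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:unique}]
The $v_i$ are bounded, so \eqref{closure} gives $\|f_1-f_2\|_2^2\le CE$. Apply Lemma~\ref{lem:difference} and Gronwall's lemma.
\end{proof}

\subsubsection{Proof of global existence for bounded $N$}

The first two lemmas construct the stress from a given velocity. The third estimates the velocity from a given total stress.

\begin{lemma}\label{lem:ode}
Let $L:[0,T]\to\R^{d\times d}$ be continuous. A solution of $\dot S=H(S,L)$ that starts in $\U$ (respectively in $\overline\U$) exists on $[0,T]$ and stays in that set.
\end{lemma}

\begin{proof}
We work in the space of symmetric matrices, which $H(\cdot,L)$ maps into itself. Let $S(0)\in\U$, and suppose that $S$ first reaches $\partial\U$ at time $t_1$. Put $\theta=\tr S$, $z=2-\eps\theta$ and $g(\theta)=\theta a(\theta)-d\,c(\theta)$. Since $g$ is Lipschitz on $[0,2/\eps]$ and $g(2/\eps)\ge0$, we have $\eps g(\theta)\ge-Cz$ on $[0,t_1]$. The trace of the equation gives
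\[
\dot z=-\eps(L:S)\,z+\eps g(\theta)\ge-(2|L|+C)\,z ,
\]
so $z(t_1)>0$. Next, the equation itself reads
\[
\dot S=SB+B^\dagger S+c(\theta)I,\qquad B=L-\tfrac12\big(\eps\,L:S+a(\theta)\big)I .
\]
Solve $\dot\xi=-B\xi$ backwards from an arbitrary vector $\xi(t_1)\ne0$. Then $\xi(0)\ne0$ and $\frac{\mathrm d}{\mathrm dt}(\xi\cdot S\xi)=c(\theta)|\xi|^2\ge0$, so $\xi\cdot S\xi>0$ at time $t_1$. Hence $S(t_1)\in\U$, a contradiction.

Thus $S$ stays in the bounded set $\U$, and so exists on $[0,T]$. The statement for $\overline\U$ follows by continuous dependence on $S(0)$.
\end{proof}

\begin{lemma}\label{lem:transport}
Let $v\in\V_T$ be divergence free, and let $V(t)=\int_0^t(1+\|\nabla v\|_\infty)$. The stress equation in \eqref{system} has a solution $\sigma$ in the class \eqref{class} with $\sigma(0)=\sigma_0$. It takes values in $\overline\U$, and in $\U$ if $\sigma_0$ does. For all $t\in[0,T]$,
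\begin{equation}\label{transport}
\|\nabla\sigma(t)\|_q\lesssim \e^{\kappa V(t)}\|\nabla\sigma_0\|_q
+\int_0^t\e^{\kappa(V(t)-V(s))}\|\nabla^2v(s)\|_q\dd s,
\end{equation}
where $\kappa$ and the implicit constant do not depend on $v$.
\end{lemma}

\begin{proof}
By (F1), $v$ and $\nabla v$ are continuous. Let $X_{s,t}(x)$ be the position at time $s$ of the particle located at $x$ at time $t$. The maps $X_{s,t}$ are measure-preserving $\mathcal C^1$ diffeomorphisms, with Lipschitz constant at most $\e^{V(t)-V(s)}$ for $s\le t$. Writing $\delta_hg=g(\cdot+h)-g$, we therefore have, for $g\in W^{1,q}$ and $h\in\R^d$,
\begin{equation}\label{composition}
\|\delta_h(g\circ X_{s,t})\|_q\le|h|\,\|\nabla(g\circ X_{s,t})\|_q\le|h|\,\e^{V(t)-V(s)}\|\nabla g\|_q .
\end{equation}

Define $\sigma$ by solving $\dot S=H(S,\nabla v)$ along each particle path, starting from $\sigma_0$. By Lemma~\ref{lem:ode}, $\sigma$ is defined up to time $T$ and has the stated range. Since the flow preserves measure, $\sigma$ solves the stress equation in the sense of distributions.

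Fix $t$, and set $S(s)=\sigma(s)\circ X_{s,t}$ and $L(s)=(\nabla v)(s)\circ X_{s,t}$. Then $\partial_sS=H(S,L)$ and $S(t)=\sigma(t)$. Let $C_0$ be the constant in \eqref{lipschitz} for $m=2/\eps$. At every point $x$, Gronwall's lemma gives
\[
|\delta_h\sigma(t)|\le\e^{C_0V(t)}|\delta_hS(0)|+C_0\int_0^t\e^{C_0(V(t)-V(s))}|\delta_hL(s)|\dd s .
\]
Take $L^q$ norms, apply \eqref{composition} to $g=\sigma_0$ and to $g=\nabla v(s)$, and divide by $|h|$. The characterization of $W^{1,q}$ by difference quotients gives both $\sigma(t)\in W^{1,q}$ and \eqref{transport}, with $\kappa=C_0+1$. The equation then shows that $\partial_t\sigma\in L^\infty(0,T;L^q)$.
\end{proof}

\begin{lemma}\label{lem:log}
Let $Y:[0,T]\to[\e,\infty)$ be nondecreasing. Assume that $\|f(t)\|_\infty\le M$ and $\|\nabla f(t)\|_q\le Y(t)$ for all $t$. Then the solution $v\in\V_T$ of the velocity equation in \eqref{system}, given by {\rm(F1)}, satisfies
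\[
1+\|\nabla v(t)\|_\infty\lesssim\log Y(t),
\]
with a constant that may depend on $M$ but not on $Y$ or $f$.
\end{lemma}

\begin{proof}
Let $\alpha=\frac12-\frac d{2q}>0$. We apply \eqref{kernel} to $f$ with $(k,\ell)=(1,\infty)$, and to its first derivatives with $(k,\ell)=(0,q)$. Since $K_\tau$ commutes with derivatives, this gives
\[
\|\nabla K_\tau f(t-\tau)\|_\infty\lesssim\min\big(\tau^{-1},\ \tau^{\alpha-1}Y(t)\big).
\]
Use \eqref{duhamel} with $t_0=0$, and split the integral at $h=T\,Y(t)^{-1/\alpha}$:
\[
\|\nabla v(t)\|_\infty\lesssim\|\nabla v_0\|_\infty+Y(t)\int_0^h\tau^{\alpha-1}\dd\tau+\int_h^T\frac{\mathrm d\tau}\tau
=\|\nabla v_0\|_\infty+\frac{T^\alpha+\log Y(t)}\alpha .
\]
Finally, $\|\nabla v_0\|_\infty\lesssim1$ by (F1), and $\log Y\ge1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exist}]
Let $M=2/\eps+\sup|N|$. For a number $\lambda\ge\e$ to be chosen, let $Y(t)=\lambda^{\exp(\lambda t)}$. Then
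\begin{equation}\label{barrier}
Y\ge Y(0)=\lambda,\qquad(\log Y)'=\lambda\log Y,\qquad Y'\ge\lambda Y .
\end{equation}
Consider the set of matrix fields
\[
\F=\big\{f\in\mathcal C([0,T];L^2):\ \|f(t)\|_\infty\le M,\ \ \|\nabla f(t)\|_q\le Y(t)\ \text{ for all }t\big\}.
\]
It contains $0$, and it is closed in $\mathcal C([0,T];L^2)$ because both bounds pass to $L^2$ limits. For $f\in\F$, fact (F1) and Lemma~\ref{lem:transport} provide a strong solution $(v,\sigma)$ of \eqref{system}. We set
\[
\Phi(f)=\sigma-N(v).
\]
A fixed point of $\Phi$ gives a strong solution of \eqref{system}--\eqref{closure}.

\medskip\noindent
\emph{Step 1: $\Phi$ maps $\F$ into itself for $\lambda$ large.}
In this step the constants may depend on $N$, but not on $\lambda$ or $f$. We have $\Phi(f)\in\mathcal C([0,T];L^2)$ by \eqref{class}, and $|\Phi(f)|\le M$. Only the gradient needs an estimate.

By Lemma~\ref{lem:log} and \eqref{barrier}, for $s\le t$ and $\lambda$ large,
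\begin{equation}\label{stretch}
\kappa\big(V(t)-V(s)\big)\le C\int_s^t\log Y=\frac C\lambda\log\frac{Y(t)}{Y(s)}\le\frac12\log\frac{Y(t)}{Y(s)} .
\end{equation}
Again by \eqref{barrier}, $\int_0^tY^r\le\lambda^{-1}\int_0^tY^{r-1}Y'\le\lambda^{-1}Y(t)^r$. So H\"older's inequality and (F1) give
\begin{equation}\label{source}
G(t):=\int_0^t\|\nabla^2v\|_q\lesssim1+\lambda^{-1/r}Y(t)\lesssim\lambda^{-1/r}Y(t).
\end{equation}
We insert \eqref{stretch} in \eqref{transport}, integrate by parts, and use \eqref{source}:
\begin{align*}
\frac{\|\nabla\sigma(t)\|_q}{Y(t)^{1/2}}
&\lesssim\lambda^{-1/2}+\int_0^t\frac{G'}{Y^{1/2}}
=\lambda^{-1/2}+\frac{G(t)}{Y(t)^{1/2}}+\int_0^t\frac GY\,\big(Y^{1/2}\big)'\\
&\lesssim\lambda^{-1/r}\,Y(t)^{1/2}.
\end{align*}
Since $N$ is Lipschitz, Lemma~\ref{lem:log} also gives
\[
\|\nabla(N(v))(t)\|_q\lesssim\log Y(t)\le Y(t)^{1/2}\le\lambda^{-1/2}Y(t).
\]
As $r>2$, we conclude that $\|\nabla\Phi(f)(t)\|_q\le C\lambda^{-1/r}Y(t)$. This is at most $Y(t)$ for $\lambda$ large. We fix such a $\lambda$.

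\medskip\noindent
\emph{Step 2: $\Phi$ is a contraction.}
By Lemma~\ref{lem:log} and Step~1, $\|\nabla v\|_\infty$ and $\|\sigma\|_{W^{1,q}}$ are bounded on $[0,T]$, uniformly for $f\in\F$. For $f_1,f_2\in\F$, Lemma~\ref{lem:difference} with $E(0)=0$ therefore gives
\[
\|\Phi(f_1)(t)-\Phi(f_2)(t)\|_2^2\le CE(t)\le\mu\int_0^t\|f_1-f_2\|_2^2 ,
\]
with $\mu>0$ independent of $f_1$, $f_2$ and $t$. In the equivalent norm $\sup_t\e^{-\mu t}\|f(t)\|_2$, the map $\Phi$ thus has Lipschitz constant at most $1/\sqrt2$. By Banach's theorem it has a fixed point.

The range of $\sigma$ is given by Lemma~\ref{lem:transport}. The choice of $\lambda$ depends on the data only through a bound for their norms. By (F1), Step~1 and the stress equation, the norms in \eqref{class} are bounded with the same uniformity.
\end{proof}

\subsubsection{Proof of the velocity bound}

\begin{proof}[Proof of Proposition~\ref{prop:bound}]
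Here the constants depend only on $T$, $\eps$ and a bound for $\|v_0\|_\infty$. If $\Psi$ is a primitive of $\phi_R$, then $N_R(v):\nabla v=\frac12\,v\cdot\nabla\big(\Psi(|v|^2)\big)$, which has zero integral. Testing the velocity equation with $v$ therefore gives
\[
\frac{\mathrm d}{\mathrm dt}\|v\|_2^2+\|\nabla v\|_2^2\le\|\sigma\|_2^2\lesssim1 .
\]
With Ladyzhenskaya's inequality (F3), we obtain
\begin{equation}\label{energy}
\sup_{[0,T]}\|v\|_2+\int_0^T\|v\|_4^4\lesssim1 .
\end{equation}

Let $Z(t)=1+\int_0^t\|f\|_6^6$, which is finite since $f$ is bounded. For $0<h\le1$, we use \eqref{duhamel} with $t_0=\max(0,t-h)$. If $t\le h$, its first term is bounded by $\|v_0\|_\infty$. Otherwise it is bounded by $Ch^{-1/2}\|v(t-h)\|_2$, by (F2). For the second term we use \eqref{kernel} with $(k,\ell)=(0,6)$, and then H\"older's inequality:
\[
\|v(t)\|_\infty\lesssim h^{-1/2}+\int_0^{t-t_0}\tau^{-2/3}\|f(t-\tau)\|_6\dd\tau
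\lesssim h^{-1/2}+h^{1/6}Z(t)^{1/6}.
\]
The choice $h=Z(t)^{-1/4}$ gives
\begin{equation}\label{sup}
\|v(t)\|_\infty^8\lesssim Z(t).
\end{equation}
Since $|f|\le2/\eps+|v|^2$, it follows that
\[
Z'=\|f\|_6^6\lesssim1+\|v\|_{12}^{12}\le1+\|v\|_4^4\,\|v\|_\infty^8\lesssim\big(1+\|v\|_4^4\big)Z .
\]
Gronwall's lemma and \eqref{energy} give $Z(T)\lesssim1$, and \eqref{sup} completes the proof.
\end{proof}

\subsubsection{Proof of Theorem~\ref{th:main}}

Let $T>0$. If the convective term is absent, apply Proposition~\ref{prop:exist} with $N=0$. If $d=2$, apply it with $N=N_{R_0}$. Proposition~\ref{prop:bound} then gives $|v|\le R_0$, so that $N_{R_0}(v)=v\otimes v$. In both cases we have a strong solution of the original problem on $[0,T]$, and its stress has the stated range.

By Proposition~\ref{prop:unique}, this solution is unique among all strong solutions. The solutions obtained for different $T$ therefore agree and define a global one. For data in a bounded set, one number $R_0$ serves for all, so the norms in \eqref{class} are uniformly bounded. Hence \eqref{stability} holds with a uniform constant.\qed

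\begin{remark}
The uniqueness statement \cite[Proposition~2.1]{Chupin18} uses a larger class, whose analogue for the stress is
\[
v_2\in L^\infty_tL^2_x,\qquad\nabla v_2\in L^1_tL^\infty_x,\qquad\sigma_2\in L^\infty_{t,x},\qquad\nabla\sigma_2\in L^2_tL^q_x .
\]
Our solution $(v_1,\sigma_1)$ is unique and stable in that class too. For $d=2$, the interpolation inequality $\|v_2\|_\infty^2\lesssim\|v_2\|_2(\|v_2\|_2+\|\nabla v_2\|_\infty)$ gives $v_2\in L^2_tL^\infty_x$. In both cases of the theorem we thus have $f_2\in L^2_{t,x}$. The equations then give $v_2\in L^2_tH^1_x$, $\partial_tv_2\in L^2_tH^{-1}_x$ and $\partial_t\sigma_2\in L^1_tL^2_x$, which justifies the computation in Lemma~\ref{lem:difference}. Finally $\|f_1-f_2\|_2^2\le bE$, where $b=1$ if $N=0$, and $b=C(1+\|v_2\|_\infty^2)$ if $d=2$. Since $b\in L^1(0,T)$, Gronwall's lemma applies.
\end{remark}

\section{Does the argument apply to other models?}\label{sec:others}

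The formula for $H$ entered only through \eqref{lipschitz} and Lemma~\ref{lem:ode}. The existence, uniqueness and stability statements of Theorem~\ref{th:main} therefore hold for any law $\partial_t\sigma+v\cdot\nabla\sigma=H(\sigma,\nabla v)$ under two conditions:
\begin{itemize}
\item $H$ satisfies \eqref{lipschitz};
\item $\sigma_0\in W^{1,q}$ takes values in a compact set that is forward invariant under $\dot S=H(S,L(t))$ for every continuous trace-free $L$.
\end{itemize}
Positivity served only to produce such a set. The Oldroyd-B law has none, since its stress grows without bound in a strong extensional flow, and we claim nothing about it. Nor do we treat the MGI and pom-pom models, which are the subject of separate results in \cite[Section~3]{Chupin18}.

\section{Conclusion}\label{sec:conclusion}

Three parts of the original proof are no longer needed. The passage to the conformation tensor and back, with the estimates for that tensor, is replaced by Lemma~\ref{lem:ode}. The local construction, the a priori estimates for the coupled system and the continuation step are replaced by one invariant set, on which the uniqueness estimate gives a contraction. The regularity theory of the Navier--Stokes equations with singular forcing is replaced by the linear inequality for $Z$. That inequality is the only place where $d=2$ is used.

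\section*{Appendix -- Notations and classical facts}

We write $x\lesssim y$ for $x\le Cy$. Unless otherwise stated, $C$ may depend on $d$, $q$, $r$, $T$, $\eps$, $a$, $c$ and a bound for $\|v_0\|_{D^r_q}+\|\sigma_0\|_{W^{1,q}}$.

\paragraph{Tensors.}
$I$ is the identity matrix, $A^\dagger$ the transpose of $A$, $A:B=\sum A_{ij}B_{ij}$, and $|\cdot|$ the Frobenius norm. We set $(\nabla v)_{ij}=\partial_iv_j$, $Dv=\frac12(\nabla v+(\nabla v)^\dagger)$ and $(\dv f)_j=\sum_i\partial_if_{ij}$.

\paragraph{Functional spaces.}
All spaces are taken over $\T^d=\R^d/\mathbb Z^d$, and $\|\cdot\|_\ell$ is the norm of $L^\ell(\T^d)$. The Leray projector $\PP=\mathrm{Id}-\nabla\Delta^{-1}\dv$ is bounded on $L^q$ and commutes with derivatives. As in~\cite{Chupin18,Danchin06}, $D^r_q$ is the space of divergence-free fields for which
\[
\|w\|_{D^r_q}=\|w\|_q+\Big(\int_0^\infty\|\Delta\e^{t\Delta}w\|_q^r\dd t\Big)^{1/r}
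\]
is finite. These are the divergence-free fields of the Besov space $B^{2-2/r}_{q,r}$.

\paragraph{Classical facts.}
\begin{itemize}
\item[(F1)] \emph{Maximal regularity for the heat equation} \cite{HP97}, \emph{and traces} \cite[Section~III.4.10]{Amann95}. Let $v_0\in D^r_q$ and $g\in L^r(0,T;L^q)$. The problem $\partial_tv-\Delta v=\PP g$, $v(0)=v_0$, has a unique solution in $\V_T$. It is divergence free, it is given by Duhamel's formula, and
\[
\|v\|_{\V_t}\le C(d,q,r,T)\big(\|v_0\|_{D^r_q}+\|g\|_{L^r(0,t;L^q)}\big),\qquad0<t\le T .
\]
(The case $t<T$ follows from the case $t=T$ by setting $g=0$ after time $t$.) Moreover $\V_T\hookrightarrow\mathcal C([0,T];B^{2-2/r}_{q,r})$. Since (A1) says that $2-\frac2r>1+\frac dq$, we have $B^{2-2/r}_{q,r}\hookrightarrow\mathcal C^1$.

\item[(F2)] \emph{Heat kernel.} The operator $\e^{t\Delta}$ is a contraction on $L^\infty$. For $1\le\ell\le\infty$,
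\[
\|\nabla^m\e^{t\Delta}g\|_\infty\le C(d,m)\,t^{-\frac m2-\frac d{2\ell}}\|g\|_\ell .
\]
This holds for all $t>0$ if $m\ge1$, and for $0<t\le1$ if $m=0$.

\item[(F3)] \emph{Sobolev inequalities.} For $q>d$, we have $W^{1,q}\hookrightarrow\mathcal C^0$ and $H^1\hookrightarrow L^{2q/(q-2)}$. For $d=2$, Ladyzhenskaya's inequality reads $\|w\|_4^4\le C\|w\|_2^2\|w\|_{H^1}^2$.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{Amann95}
H.~Amann.
\newblock {\em Linear and Quasilinear Parabolic Problems, Vol.~I}.
\newblock Birkh\"auser, 1995.

\bibitem{Bielecki56}
A.~Bielecki.
\newblock Une remarque sur la m\'ethode de Banach--Cacciopoli--Tikhonov dans la th\'eorie des \'equations diff\'erentielles ordinaires.
\newblock {\em Bull. Acad. Polon. Sci. Cl. III}, 4:261--264, 1956.

\bibitem{CM01}
J.-Y. Chemin and N.~Masmoudi.
\newblock About lifespan of regular solutions of equations related to viscoelastic fluids.
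\newblock {\em SIAM J. Math. Anal.}, 33(1):84--112, 2001.

\bibitem{Chupin14}
L.~Chupin.
\newblock Global existence results for some viscoelastic models with an integral constitutive law.
\newblock {\em SIAM J. Math. Anal.}, 46(3):1859--1873, 2014. arXiv:1311.7569.

\bibitem{Chupin18}
L.~Chupin.
\newblock Global strong solutions for some differential viscoelastic models.
\newblock arXiv:1807.06946, 2018.

\bibitem{C07}
P.~Constantin.
\newblock Smoluchowski Navier--Stokes systems.
\newblock {\em Contemp. Math.}, 429:85--109, 2007.

\bibitem{CFTZ07}
P.~Constantin, C.~Fefferman, E.~S. Titi, and A.~Zarnescu.
\newblock Regularity of coupled two-dimensional nonlinear Fokker--Planck and Navier--Stokes systems.
\newblock {\em Comm. Math. Phys.}, 270(3):789--811, 2007.

\bibitem{CoM08}
P.~Constantin and N.~Masmoudi.
\newblock Global well-posedness for a Smoluchowski equation coupled with Navier--Stokes equations in 2D.
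\newblock {\em Comm. Math. Phys.}, 278:179--191, 2008.

\bibitem{CS2}
P.~Constantin and G.~Seregin.
\newblock Global regularity of solutions of coupled Navier--Stokes equations and nonlinear Fokker Planck equations.
\newblock {\em Discrete Contin. Dyn. Syst.}, 26(4):1185--1196, 2010.

\bibitem{CS1}
P.~Constantin and G.~Seregin.
\newblock H\"older continuity of solutions of 2D Navier--Stokes equations with singular forcing.
\newblock arXiv:0901.3508, 2009.

\bibitem{Danchin06}
R.~Danchin.
\newblock Density-dependent incompressible fluids in bounded domains.
\newblock {\em J. Math. Fluid Mech.}, 8(3):333--381, 2006.

\bibitem{HP97}
M.~Hieber and J.~Pr\"uss.
\newblock Heat kernels and maximal $L^p$--$L^q$ estimates for parabolic evolution equations.
\newblock {\em Comm. Partial Differential Equations}, 22:1647--1669, 1997.

\bibitem{Hulsen90}
M.~A. Hulsen.
\newblock A sufficient condition for a positive definite configuration tensor in differential models.
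\newblock {\em J. Non-Newtonian Fluid Mech.}, 38(1):93--100, 1990.

\bibitem{Kato75}
T.~Kato.
\newblock The Cauchy problem for quasi-linear symmetric hyperbolic systems.
\newblock {\em Arch. Rational Mech. Anal.}, 58:181--205, 1975.

\bibitem{Larson84}
R.~G. Larson.
\newblock A constitutive equation for polymer melts based on partially extending strand convection.
\newblock {\em J. Rheol.}, 28(5):545--571, 1984.

\bibitem{LMZ10}
Z.~Lei, N.~Masmoudi, and Y.~Zhou.
\newblock Remarks on the blowup criteria for Oldroyd models.
\newblock {\em J. Differential Equations}, 248(2):328--341, 2010.

\bibitem{Leray34}
J.~Leray.
\newblock Sur le mouvement d'un liquide visqueux emplissant l'espace.
\newblock {\em Acta Math.}, 63:193--248, 1934.

\bibitem{Renardy09}
M.~Renardy.
\newblock Global existence of solutions for shear flow of certain viscoelastic fluids.
\newblock {\em J. Math. Fluid Mech.}, 11(1):91--99, 2009.

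\bibitem{Wolf07}
J.~Wolf.
\newblock Existence of weak solutions to the equations of non-stationary motion of non-Newtonian fluids with shear rate dependent viscosity.
\newblock {\em J. Math. Fluid Mech.}, 9(1):104--138, 2007.

\end{thebibliography}

\end{document}
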